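\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pr}{\succcurlyeq}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[Aggregation of ordinal preferences]{Aggregation of ordinal preferences:\\ consistency implies utilitarianism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rule that assigns a preference to every finite group of agents is consistent if a comparison shared by two disjoint groups is inherited by their union, strictly when it is strict for one of them. For linear preferences, this axiom is known to lead to weighted averaging. We show that linearity is not needed. On the unrestricted domain of continuous preferences over an open convex set of dimension at least three, a variable-population social welfare function is consistent if and only if it adds cardinal utilities, each depending only on one agent and her own preference. No expected utility, anonymity, independence, or continuity in the profile is assumed. We also prove a single-profile theorem. When indifference sets are connected hypersurfaces, it is enough that at each alternative some three agents can be varied independently, however many agents there are, and three cannot be replaced by two. We give applications to public goods, to lotteries, and to conditional preferences in incomplete markets.
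\end{abstract}
\maketitle

\section{Introduction}

This paper characterizes the consistent aggregation of ordinal preferences. Every finite group of agents (experts, citizens, or states of nature) ranks a common set of alternatives. Our only substantive axiom says that if two disjoint groups both prefer $x$ to $y$, then so does their union, and strictly if one of them does so strictly. This is the \emph{extended Pareto} axiom of Shapley and Shubik (1974) and the \emph{combination} axiom of Gilboa and Schmeidler (2003).

Hamze Bajgiran and Owhadi (2021) propose this axiom as the definition of rational preference aggregation and show that it leads to weighted averaging. They assume that all individual and group preferences are linear and agree on one strict comparison. Linearity supplies in advance the cardinal scales that are then averaged. The same is true of Harsanyi's (1955) theorem, and it is why Sen (1976) and Weymark (1991) doubt that such results support utilitarianism. The classical ordinal route to sums, through Fleming (1952), Debreu (1960), and Gorman (1968), has a different cost. It varies the welfare of all agents independently, so the alternatives need as many dimensions as there are agents. Neither approach applies to a hundred people with arbitrary preferences over three public goods.

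We show that both assumptions can be dropped:

\medskip
\emph{If the alternatives have at least three dimensions and the preferences are rich enough, then consistency assigns a cardinal utility to each agent, all measured in a common unit, and every group ranks the alternatives by the sum of its members' utilities.}
\medskip

Thus, cardinal measurement and the interpersonal comparison of utility differences are consequences of an axiom about rankings.

We prove this in three forms. (1) For a single profile, Theorem \ref{single} assumes that indifference sets are connected hypersurfaces and that, at each alternative, some three agents are independent. The remaining agents may depend on these three in any way, and nothing is assumed to be differentiable. (2) For social welfare functions with a variable population, Theorem \ref{full} requires only that the domain contain the linear preferences. In particular, it characterizes consistency on the domain of \emph{all} continuous preferences, with satiation and thick indifference allowed. (3) Theorem \ref{monotone} gives the same conclusion on the usual monotone domains.

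Debreu's theorem provides scales for three independent agents. The difficulty is to pass from three agents to all of them, because the attainable utility vectors form a thin subset of a large product, to which the usual theorems of additive measurement do not apply. We first measure each further agent by the compensation that she requires from the independent ones. We then use dimension theory to show that the measurements add up: a failure of additivity would disconnect a manifold by a set of too small a dimension.

Section \ref{secpref} presents the single-profile theorem, Section \ref{secswf} treats social welfare functions, and Section \ref{secmarket} treats conditional preferences. Section \ref{seclit} discusses earlier work. Proofs are in the Appendix.

\section{Preference aggregation}\label{secpref}

Throughout, $S$ is a nonempty connected open subset of $\R^d$, with $d\ge3$. A \emph{preference} is a complete and transitive relation on $S$ with closed upper and lower contour sets. It has a continuous real-valued representation (Debreu, 1954), which we call a \emph{utility}. We call its indifference classes \emph{leaves}. A preference is \emph{trivial} if it has a single leaf, and \emph{linear} if it has a linear utility.

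Let $X$ be a set of agents, finite or infinite, and let $X^*$ be the set of its nonempty finite subsets, called \emph{coalitions}.

\begin{definition}
An \textbf{\emph{aggregation rule}} assigns a preference $\pr_A$ to every $A\in X^*$. It is \textbf{\emph{consistent}} if, for all disjoint $A,B\in X^*$ and all $x,y\in S$,
\begin{align}
x\pr_A y,\ \ x\pr_B y\ &\Rightarrow\ x\pr_{A\cup B}y,\label{weak}\\
x\succ_A y,\ \ x\pr_B y\ &\Rightarrow\ x\succ_{A\cup B}y.\label{strict}
\end{align}
\end{definition}

\begin{example}
Given continuous functions $u_i:S\to\R$, let $\pr_A$ be represented by $\sum_{i\in A}u_i$. This rule is consistent.
\end{example}

\begin{example}\label{maximin}
On $S=\R^3$ with three agents, let $\pr_A$ be represented by $\min_{i\in A}s_i$. This rule satisfies \eqref{weak} but not \eqref{strict}, so it is not a sum.
\end{example}

We call two families of functions $(u_i)$ and $(u_i')$ \emph{equivalent} if $u_i'=\lambda u_i+\beta_i$ for constants $\beta_i$ and a single $\lambda>0$.

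\begin{definition}\label{defind}
A list of $k$ preferences is \textbf{\emph{independent at $s$}} if some open neighborhood of $s$ is homeomorphic to a product of $d$ open intervals, in such a way that the $r$th preference is represented there by the $r$th coordinate, for $r\le k$.
A preference is \textbf{\emph{regular}} if it satisfies this condition with $k=1$ at every point and its leaves are connected.
An aggregation rule is \textbf{\emph{regular}} if every $\pr_A$ is regular or trivial. It is \textbf{\emph{rich}} if at every $s\in S$ the preferences of some three agents, who may depend on $s$, are independent.
\end{definition}

For continuously differentiable utilities, linearly independent gradients imply independence. Our first theorem is the following.

\begin{theorem}\label{single}
For a regular and rich aggregation rule, the following are equivalent:
\begin{enumerate}
\item The rule is consistent.
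\item There are continuous functions $u_i:S\to\R$ such that, for all $A\in X^*$ and $x,y\in S$,
\[
x\pr_A y\iff\sum_{i\in A}u_i(x)\ge\sum_{i\in A}u_i(y).
\]
\end{enumerate}
The family $(u_i)_{i\in X}$ is unique up to equivalence.
\end{theorem}

Regularity is automatic in standard economic environments, and richness is generic. A preference on $\R^d_{++}$ is \emph{monotone} if a bundle with more of every good is strictly better.

\begin{proposition}\label{hyp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $S=\R^d$ and let $K$ be a nonempty open convex cone. If $s+z\succ_i s$ for all $i\in X$, $s\in S$, and $z\in K$, then a consistent rule is regular. The same holds on $S=\R^d_{++}$ if all agents are monotone.
\item[(b)] Let $v_1,\dots,v_n$ be $C^2$ functions on $S$, with $n\ge6$. For almost every $(p_1,\dots,p_n)\in\R^{nd}$, a rule in which agent $i$ has utility $v_i(s)+p_i\cdot s$ is rich.
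\end{enumerate}
\end{proposition}

When the coalitions are linear, we recover weighted sums without any agreement condition.

\begin{corollary}\label{linear}
Let $S$ be convex and let every $\pr_A$ be linear. Suppose that the agents' linear utilities $\ell_i$ span a space of dimension at least three. Then the rule is consistent if and only if there are weights $w_i>0$ such that each $\pr_A$ is represented by $\sum_{i\in A}w_i\ell_i$.
\end{corollary}

The next two examples show that richness requires three agents, and that it is not enough for it to hold almost everywhere. The first uses the numbers in Example 3 of Hamze Bajgiran and Owhadi (2021).

\begin{example}\label{two}
Let $X=\{1,2,3\}$, $S=\R^3$, and let $\pr_A$ be represented by $m_As_1+(1-m_A)s_2$, where
\[
(m_1,m_2,m_3,m_{12},m_{23},m_{13},m_{123})=\left(0,\tfrac12,1,\tfrac14,\tfrac34,\tfrac38,\tfrac7{16}\right).
\]
For disjoint $A$ and $B$, $m_{A\cup B}$ is strictly between $m_A$ and $m_B$, so the rule is consistent. It is regular, and any two agents are independent everywhere. By the proof of Corollary \ref{linear}, an additive representation would be affine, so $m_A$ would be a weighted average. The values $m_{12}$ and $m_{23}$ force equal weights, which contradicts $m_{13}=3/8$.
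\end{example}

\begin{example}
Let $S=\R\times\R\times(10,11)$, with coordinates $(x,y,z)$, and put $(m_1,m_2,m_3)=(0,1,z)$. Let $\pr_A$ be represented by $v_A=x+y\,m_A$. Here $m_A$ is the average of $(m_i)_{i\in A}$ with weights $(1,1,1)$ if $y\ge0$, and with weights $(2,1,1)$ if $y<0$. The rule is regular, and the three agents are independent wherever $y\ne0$. For disjoint $A$ and $B$, the sign of $m_A-m_B$ is constant, so the sign of $v_A-v_B$ determines that of $y$. Hence $v_{A\cup B}$ is a strictly increasing, piecewise linear function of $(v_A,v_B)$, and the rule is consistent. By Lemma \ref{affine} below, an additive representation would make $u_1$ and $u_2$ affine in $v_1$ and $v_2$. Their slopes would be in the ratio $1:1$ (from $y>0$) and also $2:1$ (from $y<0$), which is impossible.
\end{example}

\section{Extended Pareto Social Welfare Functions}\label{secswf}

We now let the agents' preferences vary. A larger domain can replace the hypotheses of Theorem \ref{single}, since any group can be joined by further agents who serve to measure it.

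\subsection{Set up}
Let $N$ be an infinite set of names and let $\D$ be a set of preferences, the \emph{domain}. A \emph{group} $B$ is a nonempty finite set of pairs $(i,R)\in N\times\D$ with distinct names. Two groups are \emph{disjoint} if they have no name in common.

\begin{definition}
A \textbf{\emph{social welfare function}} assigns to every group $B$ a preference $\pr_B$, not necessarily in $\D$, and assigns $R$ to the group $\{(i,R)\}$. It is \textbf{\emph{consistent}} if \eqref{weak} and \eqref{strict} hold for all disjoint groups.
\end{definition}

On a domain that allows satiation, a unique best or worst alternative may receive infinite utility. We therefore define an \emph{extended utility} to be a continuous representation $u:S\to[-\infty,\infty]$ that takes each infinite value at most once.

\begin{definition}
A social welfare function is \textbf{\emph{utilitarian}} if there is an extended utility $U_{i,R}$ of $R$, for each $(i,R)\in N\times\D$, such that every $\pr_B$ has an extended utility equal to
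\begin{equation}\label{sum}
\sum_{(i,R)\in B}U_{i,R}
\end{equation}
wherever all the terms are finite.
\end{definition}

The terms are finite outside a finite set, so \eqref{sum} determines $\pr_B$ by continuity.

\subsection{The unrestricted domain}

\begin{theorem}\label{full}
Let $S$ be convex and let $\D$ contain all nontrivial linear preferences. For instance, $\D$ may be the set of all preferences. For a social welfare function on $\D$, the following are equivalent:
\begin{enumerate}
\item It is consistent.
\item It is utilitarian.
\end{enumerate}
The family $(U_{i,R})$ is unique up to equivalence.
\end{theorem}

A consistent social welfare function is therefore a way of attaching a cardinal utility to each agent's ordinal preference, without reference to anyone else. Every choice of real-valued utilities is admissible, so the theorem does not single out one cardinalization.

\begin{remark}
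Infinite values cannot be excluded. Give one pair $(i,R)$ the extended utility $-\log\|s-s_0\|$, and give all other pairs real-valued utilities. This defines a consistent function, and by uniqueness it has no real-valued additive representation.
\end{remark}

\begin{remark}
If the social welfare function is anonymous, then $U_{i,R}$ can be taken independent of $i$. Indeed, exchanging two names produces an equivalent family, and the names left fixed force $\lambda=1$.
\end{remark}

Identify the lotteries with full support on $d+1$ prizes with an open simplex $S\subset\R^d$. Expected utility preferences are then the linear ones.

\begin{corollary}\label{lottery}
Suppose that there are at least four prizes, that $\D$ consists of all expected utility preferences, and that every $\pr_B$ is an expected utility preference. Then the social welfare function is consistent if and only if it has the form \eqref{sum} with each $U_{i,R}$ a von Neumann--Morgenstern utility of $R$.
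\end{corollary}

\subsection{Economic domains}
Monotone domains do not contain all linear preferences, but they are covered by Theorem \ref{single}.

\begin{theorem}\label{monotone}
Let $S=\R^d_{++}$, and let $\D$ be a set of monotone preferences, three of which are independent at every point. A social welfare function on $\D$ is consistent if and only if it is utilitarian with real-valued $U_{i,R}$. The family $(U_{i,R})$ is unique up to equivalence.
\end{theorem}

This applies to the domain of all monotone preferences over three or more public goods, and to its convex, homothetic, smooth, and Cobb--Douglas subdomains.

\section{Conditional Expected Utility in Incomplete Markets}\label{secmarket}

We next interpret agents as states of nature. Consistency then says that a portfolio preferred conditionally on each of two disjoint events is preferred conditionally on their union.

Let $\Omega$ be a finite set of states. There are $d$ assets, and the portfolio $\theta\in S=\R^d$ pays $r_\omega\cdot\theta$ in state $\omega$. Assume that the vectors $r_\omega$ span a space of dimension at least three, and that some portfolio has a strictly positive payoff in every state. The decision maker has a preference $\pr_E$ over portfolios for every nonempty event $E$, and $\pr_{\{\omega\}}$ is represented by $r_\omega\cdot\theta$.

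\begin{corollary}\label{market}
The conditional preferences are consistent if and only if there are a probability $P$ with full support and continuous, strictly increasing functions $u(\omega,\cdot)$ such that each $\pr_E$ is represented by
\[
\sum_{\omega\in E}P(\omega\mid E)\,u(\omega,r_\omega\cdot\theta).
\]
The family $\big(P(\omega)u(\omega,\cdot)\big)_{\omega\in\Omega}$ is unique up to equivalence. Consistent conditional preferences over portfolios extend in exactly one way to consistent conditional preferences over all payoffs in $\R^\Omega$ that prefer more to less in each state.
\end{corollary}

Three assets therefore suffice to force state-dependent expected utility and to identify it, whatever the number of states. As usual with state-dependent utility, $P$ is not identified separately from $u$.

\section{Related Literature}\label{seclit}

The closest work is Hamze Bajgiran and Owhadi (2021). Theorem \ref{single} removes linearity from their representation of consistent rules in finite dimension. Theorem \ref{full} removes linearity and minimal agreement from their Theorem 6, with an infinite pool of names in place of their finite population and restricted profiles. In the first step of its proof, we fix relative weights through triples, an idea that they take from Billot, Gilboa, Samet, and Schmeidler (2005). They also classify the linear rules that satisfy only \eqref{weak}. We do not attempt this for nonlinear preferences, where Example \ref{maximin} shows that new rules appear. Theorem \ref{full} also leaves open the case $d\le2$.

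Baucells and Shapley (2008) and Baucells and Samet (2018) study the extended Pareto axiom under expected utility, allowing incomplete group preferences. Dhillon (1998) proposed a representation like that of Corollary \ref{lottery} for a fixed population, and B\"orgers and Choo (2017) found a counterexample to it. Mori (2026) studies a different axiom, in which a subgroup may be replaced by copies of its aggregate, and obtains impossibility results.

Smith (1973), Young (1975), Myerson (1995), Gilboa and Schmeidler (2003), and Pivato (2013) derive sums from consistency by replicating voters or cases. Their arguments use anonymity, together with neutrality or a diversity condition when a single score per alternative is required. Here no two agents need be treated alike, and the continuity of preferences over alternatives takes the place of replication.

Debreu (1960) and Gorman (1968) work on Cartesian products. Skiadas (1997) obtains additive aggregation of conditional preferences from a coherence axiom that corresponds to consistency, and uses a solvability axiom to reach Debreu's setting. Wakker (1993) and Chateauneuf and Wakker (1993) treat full-dimensional subsets of products. We take from the latter the idea of using connected level sets to pass from local to global scales. To our knowledge, no earlier result derives additivity from consistency alone for nonlinear preferences when the number of agents exceeds the dimension of the alternatives.

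\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Baucells, M. and D. Samet (2018). Coalition preferences with individual prospects. \emph{Games Econ. Behav.} 108, 585--591.

Baucells, M. and L. S. Shapley (2008). Multiperson utility. \emph{Games Econ. Behav.} 62, 329--347.

Billot, A., I. Gilboa, D. Samet, and D. Schmeidler (2005). Probabilities as similarity-weighted frequencies. \emph{Econometrica} 73, 1125--1136.

B\"orgers, T. and Y.-M. Choo (2017). A counterexample to Dhillon (1998). \emph{Soc. Choice Welf.} 48, 837--843.

Chateauneuf, A. and P. Wakker (1993). From local to global additive representation. \emph{J. Math. Econ.} 22, 523--545.

Debreu, G. (1954). Representation of a preference ordering by a numerical function. In \emph{Decision Processes}, Wiley, 159--165.

Debreu, G. (1960). Topological methods in cardinal utility theory. In \emph{Mathematical Methods in the Social Sciences, 1959}, Stanford University Press, 16--26.

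Dhillon, A. (1998). Extended Pareto rules and relative utilitarianism. \emph{Soc. Choice Welf.} 15, 521--542.

Fleming, M. (1952). A cardinal concept of welfare. \emph{Q. J. Econ.} 66, 366--384.

Gilboa, I. and D. Schmeidler (2003). Inductive inference: an axiomatic approach. \emph{Econometrica} 71, 1--26.

Gorman, W. M. (1968). The structure of utility functions. \emph{Rev. Econ. Stud.} 35, 367--390.

Hamze Bajgiran, H. and H. Owhadi (2021). Aggregation of models, choices, beliefs, and preferences. arXiv:2111.11630.

Harsanyi, J. C. (1955). Cardinal welfare, individualistic ethics, and interpersonal comparisons of utility. \emph{J. Polit. Econ.} 63, 309--321.

Hurewicz, W. and H. Wallman (1941). \emph{Dimension Theory}. Princeton University Press.

Mori, J. (2026). The impossibility of a gerrymander-proof representative democracy. arXiv:2607.05660.

Myerson, R. B. (1995). Axiomatic derivation of scoring rules without the ordering assumption. \emph{Soc. Choice Welf.} 12, 59--74.

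Pivato, M. (2013). Variable-population voting rules. \emph{J. Math. Econ.} 49, 210--221.

Sen, A. (1976). Welfare inequalities and Rawlsian axiomatics. \emph{Theory Decis.} 7, 243--262.

Shapley, L. S. and M. Shubik (1974). \emph{Game Theory in Economics, Chapter 4: Preferences and Utility}. RAND Corporation.

Skiadas, C. (1997). Conditioning and aggregation of preferences. \emph{Econometrica} 65, 347--367.

Smith, J. H. (1973). Aggregation of preferences with variable electorate. \emph{Econometrica} 41, 1027--1041.

Wakker, P. (1993). Additive representations on rank-ordered sets II. The topological approach. \emph{J. Math. Econ.} 22, 1--26.

Weymark, J. A. (1991). A reconsideration of the Harsanyi--Sen debate on utilitarianism. In \emph{Interpersonal Comparisons of Well-Being}, Cambridge University Press, 255--320.

Young, H. P. (1975). Social choice scoring functions. \emph{SIAM J. Appl. Math.} 28, 824--838.
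\par\endgroup

\section{Appendix}

\subsection{Preliminaries}
We write $AB$ for the union of disjoint coalitions or groups, omit braces around singletons, and fix a utility $v_A$ of each $\pr_A$. Consistency has three immediate consequences.
\begin{itemize}
\item[(C1)] If $x\sim_Ay$, then $\pr_B$ and $\pr_{AB}$ rank $x,y$ in the same way.
\item[(C2)] If $x\sim_{AB}y$, then $\pr_A$ and $\pr_B$ rank $x,y$ in opposite ways.
\item[(C3)] If two of $A$, $B$, $AB$ are indifferent between $x$ and $y$, so is the third.
\end{itemize}
Besides invariance of domain, we use the following published results. Dimension means topological dimension.
\begin{itemize}
\item[(F1)] (Debreu, 1960.) Consider a continuous weak order on a product of three open intervals, strictly increasing in each coordinate. If the order induced on any two coordinates does not depend on the value of the third, then the weak order is represented by a sum of three continuous, strictly increasing functions of one coordinate each.
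\item[(F2)] (Hurewicz and Wallman, 1941, Theorem IV 4 and its corollaries.) A connected $n$-manifold cannot be disconnected by removing a set of dimension at most $n-2$.
\item[(F3)] (Ibid., Theorems III 2 and VI 8.) A locally compact subset of $\R^d$ of dimension $m\ge1$ contains a \emph{Cantor manifold} of dimension $m$. This is a compact connected set of dimension $m$ that cannot be disconnected by removing a set of dimension at most $m-2$.
\end{itemize}
We also use an elementary fact: if $h$ is any real function on a subset of $\R$, then $h^{-1}(c)$ contains a nondegenerate interval for only countably many $c$.

\begin{lemma}\label{affine}
Let $\psi_1,\psi_2$ be continuous. If $\psi_1(a)+\psi_2(b)$ is constant on each segment $a+b=\mathrm{const}$ of an open rectangle, then $\psi_1$ and $\psi_2$ are affine on its sides, with a common slope.
\end{lemma}
\begin{proof}
We have $\psi_1(a+h)-\psi_1(a)=\psi_2(b+h)-\psi_2(b)$ whenever the arguments are admissible. For small $h$, this increment therefore depends only on $h$. It is additive and continuous in $h$, hence linear.
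\end{proof}

\begin{lemma}\label{box}
Let $A,B,C$ be pairwise disjoint. Suppose that the image of a compact set under $(v_A,v_B,v_C)$ contains a product $I_A\times I_B\times I_C$ of open intervals. Then there are continuous, strictly increasing $\varphi_A,\varphi_B,\varphi_C$ on these intervals with the following property. Each partial sum of $\varphi_A(v_A)$, $\varphi_B(v_B)$, $\varphi_C(v_C)$ represents the preference of the corresponding union, among all alternatives at which that partial sum is defined.
\end{lemma}
\begin{proof}
By consistency, $v_{ABC}=G(v_A,v_B,v_C)$ with $G$ strictly increasing in each variable. A continuous map from a compact set onto its image is a quotient map, so $G$ is continuous on the product. When $v_C$ is fixed, $G$ induces the order $\pr_{AB}$ by (C1), and this order depends only on $(v_A,v_B)$ by (C3). The other pairs are similar. Now apply (F1).
\end{proof}

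The next definition describes how one agent measures a coalition. Let $W\subseteq S$ be open, let $u_k$ be a utility of agent $k$ on $W$, and let $B$ be disjoint from $k$, with $v=v_B$. A continuous, strictly increasing function $\varphi$, defined near $t$, \emph{fits $(k,a)$ at $t$} if there is an open rectangle $Q$ with
\[
(a,t)\in Q\subseteq(u_k,v)(W)
\]
such that $u_k+\varphi(v)$ represents $\pr_{Bk}$ on the part of $W$ mapped into $Q$. We note two properties.
\begin{itemize}
\item[(P1)] The same $\varphi$ fits $(k,a')$ at $t'$ for all $(a',t')\in Q$.
\item[(P2)] Two functions that fit $(k,a)$ at $t$ differ by a constant near $t$.
\end{itemize}
For (P2), observe that $\varphi(t')-\varphi(t)$ is the unique small $h$ for which $(a,t)$ and $(a-h,t')$ are indifferent. We call the germ of $\varphi$ at $t$, modulo constants, a \emph{scale at $t$}. Germs of continuous functions modulo constants form a vector space.

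\begin{lemma}\label{fit}
Suppose that $W$ has coordinates in which it is convex, and that two of them represent the preferences of agents $k,l$ outside $B$. Let $p,q\in W$ agree in these two coordinates, let $v(p)<t<v(q)$, and suppose that $u_k+u_l$ represents $\pr_{kl}$ near $p$. Then some $\varphi$ fits both $(k,u_k(p))$ and $(l,u_l(p))$ at $t$. Moreover, some open box around $(u_k(p),u_l(p),t)$ lies in the image of a compact set under $(u_k,u_l,v)$, and $u_k+u_l+\varphi(v)$ represents $\pr_{Bkl}$ on its preimage.
\end{lemma}
\begin{proof}
Translate the segment $[p,q]$ by all vectors in a small closed ball. By the intermediate value theorem, the image of the resulting compact set contains such a box. Apply Lemma \ref{box}. By Lemma \ref{affine}, the first two summands are, on a smaller box, $\lambda u_k$ and $\lambda u_l$ up to constants, with $\lambda>0$. Divide by $\lambda$.
\end{proof}

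A utility of a regular preference is an open map. Its leaves are nowhere dense connected $(d-1)$-manifolds. A neighborhood as in Definition \ref{defind}, with $k=1$, is called a \emph{flow box}, and its intersections with leaves are called \emph{plaques}. Every point has arbitrarily small flow boxes, and the restriction of the preference to a flow box is again regular.

\begin{lemma}\label{cross}
Let $v$ be a utility of a regular preference, let $L=\{v=t\}$ be a leaf, and let $w$ be continuous. The sets $\{v>t\}$ and $\{v<t\}$ are connected. If $a$ is interior to $w(L)$, then $\{w=a\}$ meets both of them.
\end{lemma}
\begin{proof}
A partition of $\{v>t\}$ into two nonempty open sets would consist of whole leaves. Since $v$ is open, it would give such a partition of an interval. So $\{v>t\}$ is connected. Its closure contains $L$, so $w$ takes values on both sides of $a$ on it, and hence takes the value $a$. The other set is similar.
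\end{proof}

\begin{lemma}\label{glue}
Let $(v_i)_{i\in Y}$ be utilities of regular preferences. For each $s\in S$ and $i\in Y$, let $\varphi_i^s$ be the germ at $v_i(s)$ of a continuous, strictly increasing function. Suppose that, for every $s$ and $i,j\in Y$, representatives of $(\varphi^s_i,\varphi^s_j)$ have germs equivalent to $(\varphi^{s'}_i,\varphi^{s'}_j)$ at all $s'$ near $s$. Then there are continuous, strictly increasing $\Phi_i$ on $v_i(S)$ whose germs at every $s$ are equivalent to $(\varphi_i^s)_{i\in Y}$.
\end{lemma}
\begin{proof}
Fix $o\in Y$. The class of $\varphi_o^s$ modulo increasing affine maps is locally constant along each leaf of $o$, so it depends only on $v_o(s)$. Since $v_o$ is open, each point of $v_o(S)$ lies in an open interval on which a single function represents these classes. On an overlap, two such functions are related by a locally affine, hence affine, map. They therefore patch into one function $\Phi_o$.

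Rescale each family so that $\varphi_o^s$ is the germ of $\Phi_o$ up to a constant. Then $\varphi_j^s$ modulo constants is locally constant along each leaf of $j$. The same patching, now by constants, gives $\Phi_j$.
\end{proof}

\subsection{Proof of Theorem \ref{single}}
Clearly (2) implies (1). Assume (1). By (C1), trivial agents affect no coalition, so we give them utility zero and delete them.

Given germs $\varphi_i$ at $v_i(s)$ of continuous, strictly increasing functions, write $u_i=\varphi_i(v_i)$ and $u_A=\sum_{i\in A}u_i$. Call $A$ \emph{additive at $s$} if, on some neighborhood of $s$,
\[
x\sim_Ay\ \Rightarrow\ u_A(x)=u_A(y).
\]
A family of germs indexed by $Y\subseteq X$ is a \emph{local solution at $s$} if all coalitions in $Y$ are additive at $s$. Steps 1--4 construct a local solution for $X$ at a given point $s_0$. Step 5 proves its uniqueness, and Steps 6 and 7 give the global representation.

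\step{Step 1: Three agents.}
Let $T=\{1,2,3\}$ be independent at $s_0$. By Lemma \ref{box}, $s_0$ has a neighborhood $W$ that is an open box with coordinates $(u_1,u_2,u_3,y_4,\dots,y_d)$, on which $u_K$ represents $\pr_K$ for every nonempty $K\subseteq T$.

A \emph{slice} is a set $W\cap\{u_k=a\}$ with $k\in T$. A \emph{move} is an ordered pair of points of $W$ that differ in exactly one coordinate. Any two points of a connected open subset of $W$ are joined by a chain of moves with all vertices in that subset.

The vertices of a chain lie in a finite grid $F_1\times\dots\times F_d\subset W$. Given a closed nowhere dense set $Z$, an arbitrarily small change of the numbers in $F_1,\dots,F_d$ takes every grid point off $Z$. This is because each grid point is a coordinate projection of the vector of all these numbers. We call this \emph{perturbing} the chain. The same can be done inside a slice.

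\step{Step 2: A scale for each further agent.}
Fix $j\notin T$, put $v=v_j$, and let $V\subseteq W$ be a flow box for $j$ around $s_0$. A move $(p,q)$ \emph{crosses} $t$ if $t$ is strictly between $v(p)$ and $v(q)$. A move leaves at least two of $u_1,u_2,u_3$ unchanged. By Lemma \ref{fit} and (P2), a move crossing $t$ determines a scale $\sigma(p,q)=\sigma(q,p)$ at $t$, which fits $(k,u_k(p))$ for every unchanged $u_k$. Thus two such moves in a common slice have the same scale. By (P1), a small perturbation of a move does not change its scale.

We claim that any two moves $(p,q)$ and $(p',q')$ that have endpoints in $V$ and cross $t$ have the same scale. Orient both from $\{v<t\}$ to $\{v>t\}$. Join $q$ to $q'$ in $V\cap\{v>t\}$, and $p'$ to $p$ in $V\cap\{v<t\}$. This gives a closed chain with exactly two crossing moves. Perturb it so that $v\ne t$ on its whole grid. Let $\varepsilon$ be the indicator of $\{v>t\}$. For a move $(x,y)$ in the grid, put
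\[
\omega(x,y)=\big(\varepsilon(y)-\varepsilon(x)\big)\,\sigma(x,y),
\]
which is understood to be zero if the move does not cross $t$.

Within a slice, $\sigma$ is constant on crossing moves, so the sum of $\omega$ along a chain depends only on its endpoints. Any closed chain in the grid can be reduced to a point by exchanging consecutive moves in different coordinates and merging consecutive moves in the same coordinate. Each operation involves at most two coordinates, so it takes place in a slice and preserves the sum of $\omega$. The sum around our chain is therefore zero. It equals $\sigma(p,q)-\sigma(p',q')$, which proves the claim.

Every $t\in v(V)$ is crossed by a move with endpoints in $V$. To find one, join a point below level $t$ to a point above it, and perturb. The same move crosses all nearby levels. By (P1), the scales patch into a continuous, strictly increasing function $\varphi_j$ on $v(V)$ such that
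\begin{equation}\label{fits}
\text{$\varphi_j$ fits $(k,a)$ at $t$ whenever a move with endpoints in $V\cap\{u_k=a\}$ crosses $t$.}
\end{equation}

\step{Step 3: If $k\in T$, $j\notin T$, and $\pr_{kj}$ is nontrivial, then $kj$ is additive at $s_0$.}
Choose an open box $W'$ in the coordinates of $W$, and a flow box $V'$ for $kj$, with $s_0\in V'\subseteq W'\subseteq V$. Let $\Sigma$ be a plaque in $V'$ of a leaf $L=\{v_{kj}=c\}$. By (C2), on $\Sigma$ we have $v=\tau(u_k)$ with $\tau$ strictly decreasing. Since $\tau$ maps the interval $J=u_k(\Sigma)$ onto an interval, it is continuous. We must show that $h(a)=a+\varphi_j(\tau(a))$ is constant on $J$.

Let $a$ be interior to $J$, and put $M=W'\cap\{u_k=a\}$. Call $a$ exceptional if $L$ contains a nonempty relatively open subset of $M$. By invariance of domain, such a subset is open in $L$. These subsets are disjoint for different $a$, so only countably many $a$ are exceptional.

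Suppose that $a$ is not exceptional. By (C1), $v-\tau(a)$ and $v_{kj}-c$ have the same sign on $M$. Their zero set is nowhere dense in $M$, and both signs occur, by Lemma \ref{cross} applied in $V'$. Join points of opposite signs by a chain in $M$, and perturb it within $M$. Some move of this chain crosses $\tau(a)$. By \eqref{fits}, $\varphi_j$ fits $(k,a)$ at $\tau(a)$. All points of $\Sigma$ are indifferent for $kj$, so $h$ is constant near $a$.

Thus $h$ is continuous and locally constant outside a countable set. Its range is countable, so it is constant.

\step{Step 4 (the main step): Every coalition is additive at $s_0$.}
We first prove a criterion. Write $\triangle$ for symmetric difference.

\smallskip
\emph{Let each of $B_1,\dots,B_m$ be a proper subset of $A$ or disjoint from $A$. Suppose that all $B_r$ and $A\triangle B_r$ are additive, and that $u_1,u_2,u_3$ are linear combinations of the $u_{B_r}$. Then $A$ is additive.}
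\smallskip

Let $\Sigma$ be a plaque in a sufficiently small flow box for $A$ around $s_0$. If $A$ is trivial, let $\Sigma$ be a small open ball instead. If two points of $\Sigma$ are indifferent for $B_r$, they are indifferent for $A\triangle B_r$ by (C3). Hence $u_A=u_{A\triangle B_r}\pm u_{B_r}$ has the same value at both. So, on $\Sigma$,
\[
u_A=h_r(v_{B_r}),\qquad r=1,\dots,m,
\]
for some functions $h_r$.

Suppose that $u_A$ is not constant on $\Sigma$. Choose $c$ strictly between two of its values so that no $h_r^{-1}(c)$ contains a nondegenerate interval. The set $\Sigma\cap\{u_A=c\}$ disconnects $\Sigma$. By (F2) and (F3), it contains a connected set $\Gamma$ of dimension at least $d-2$. Each $v_{B_r}(\Gamma)$ is a connected subset of $h_r^{-1}(c)$, hence a point. So all $u_{B_r}$, and therefore $u_1,u_2,u_3$, are constant on $\Gamma$. This gives $\dim\Gamma\le d-3$, a contradiction, and proves the criterion.

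Singletons and subsets of $T$ are additive. We treat the coalitions $B\cup K$, where $B$ is nonempty and disjoint from $T$ and $K\subseteq T$, by induction on $|B|$.

\textbf{Case 1: $B=\{j\}$.} If $kj$ is trivial, then $\pr_j$ is the reverse of $\pr_k$ by (C2). This can happen for at most one $k\in T$. By Step 3, we may therefore assume that $2j$ and $3j$ are additive. Apply the criterion to the following rows in order.
\[
\begin{array}{c|c|c}
A & B_1,\ B_2,\ B_3 & A\triangle B_1,\ A\triangle B_2,\ A\triangle B_3\\ \hline
123j & 123,\ 13,\ 12 & j,\ 2j,\ 3j\\
12j & 3,\ 1,\ 12 & 123j,\ 2j,\ j\\
13j & 2,\ 1,\ 13 & 123j,\ 3j,\ j\\
23j & 1,\ 2,\ 3 & 123j,\ 3j,\ 2j\\
1j & 1,\ 2,\ 3 & j,\ 12j,\ 13j
\end{array}
\]

\textbf{Case 2: $|B|\ge2$.} Fix $j\in B$ and use downward induction on $|K|$. For $A=B\cup K$, take as the $B_r$ the coalition $j$, the coalitions $kj$ for $k\in K$, and the coalitions $k$ for $k\in T\setminus K$. They are additive, and their utilities span $u_1,u_2,u_3$. Each $A\triangle B_r$ has either a smaller part outside $T$, or the same part outside $T$ and a larger part in $T$. It is additive by induction, so the criterion applies.

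\step{Step 5: Local uniqueness.}
Let $(\varphi_i')_{i\in Y}$ be any local solution at $s_0$, with $T\subseteq Y$. We show that it is equivalent to the one just constructed. Lemma \ref{affine}, applied to the pairs in $T$, gives $u_k'=\lambda u_k+\beta_k$ near $s_0$ for $k\in T$, with one $\lambda>0$.

Let $j\in Y\setminus T$, and let $W'\subseteq V$ be a small box around $s_0$. Each $t\in v_j(W')$ is crossed by a move in $W'$, which lies in some slice $\{u_k=a\}$. Translating this move shows that $(u_k,v_j)(W')$ contains a neighborhood of $(a,t)$. By \eqref{fits}, for $t'$ near $t$, points of $W'$ with values
\[
(a,t)\quad\text{and}\quad\big(a+\varphi_j(t)-\varphi_j(t'),\,t'\big)
\]
are indifferent for $kj$. Additivity of $kj$ for the primed family gives $\varphi_j'(t')-\varphi_j'(t)=\lambda(\varphi_j(t')-\varphi_j(t))$. Hence $\varphi_j'-\lambda\varphi_j$ is constant on the interval $v_j(W')$.

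\step{Step 6: Global utilities.}
Choose a local solution for $X$ at every point. Fix $s$, agents $i,j$, and a triple $T$ that is independent at $s$. For $s'$ near $s$, the triple remains independent at $s'$, and representatives of the finitely many germs indexed by $T\cup\{i,j\}$ form a local solution at $s'$. By Step 5, the hypothesis of Lemma \ref{glue} holds.

We obtain utilities $u_i$ on $S$ that give a local solution at every point. Each $u_A$ is locally constant on the connected leaves of $\pr_A$. Hence $u_A=g_A(v_A)$ for some function $g_A$.

\step{Step 7: Each $g_A$ is strictly increasing.}
We may assume that $A$ is nontrivial and $|A|\ge2$. It suffices to prove the claim near the level of an arbitrary leaf $L$ of $A$. Since $L$ has dimension $d-1$, richness gives an agent $k$ with $u_k$ nonconstant on $L$. Choose $s\in L$ with $u_k(s)$ interior to $u_k(L)$. Put $B=A\setminus\{k\}$ and $C=Bk$, so that $A$ is one of $B$ and $C$.

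Let $M$ be the leaf of $k$ through $s$. By Lemma \ref{cross}, $v_A(s)$ is interior to $v_A(M)$. On $M$, the preferences of $B$ and $C$ coincide. Hence both are nontrivial, and $v_B(s)$ is interior to $v_B(M)$. By Lemma \ref{cross} again, $u_k(s)$ is interior to $u_k(L')$, where $L'$ is the leaf of $B$ through $s$.

On $L'$, the preferences of $C$ and $k$ coincide, and $u_C-u_k$ is constant. So $g_C$ is strictly increasing on $v_C(L')$, which is a neighborhood of $v_C(s)$. On $M$, the difference $u_C-u_B$ is constant, and $v_C$ is a continuous, strictly increasing function of $v_B$. So $g_B$ is strictly increasing near $v_B(s)$. This proves (2).

Finally, two representations are equivalent near each point by Step 5. The factor $\lambda$ and the constants $\beta_i$ are locally constant, hence constant on $S$. \qed

\subsection{Proof of Theorem \ref{full}}
Suppose first that the function is utilitarian, and let $u_B$ denote the extended utility of a group $B$. For disjoint $B,C$, continuity gives $u_{BC}=u_B+u_C$ wherever the right side is defined. Let $x\ne y$, $x\pr_By$, and $x\pr_Cy$. Each infinite value is taken at most once, so $u_B(x),u_C(x)>-\infty$ and $u_B(y),u_C(y)<\infty$. We may therefore add the two inequalities, and the result is strict if one of them is. This proves consistency.

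Now assume consistency. A \emph{probe} is a one-person group $k$ with a nontrivial linear preference, represented by a linear function $\ell_k$. Probes are \emph{independent} if their names are distinct and their linear functions are linearly independent. Probes used with a group will always have names outside it. We apply the definition of fitting with $W=S$.

\step{Step 1: Utilities for the probes.}
In this step, all utilities vanish at a fixed point of $S$. For independent $k,l$, call utilities $(u_k,u_l)$ \emph{matched} if their sum represents $\pr_{kl}$ near every point. By Lemma \ref{affine} and connectedness, a matched pair is unique up to a common positive factor.

For three independent probes, Lemma \ref{box} gives pairwise matched utilities near each point, and Lemma \ref{affine} shows that they are unique up to equivalence. Nontrivial linear preferences on $S$ are regular, so Lemma \ref{glue} gives pairwise matched utilities on $S$.

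Given finitely many independent pairs, some probe forms an independent triple with each of them, because $d\ge3$ and $N$ is infinite. In particular, every independent pair has matched utilities. Moreover, the utility of $k$ in such a pair is, up to a positive factor, independent of its partner: for partners $l$ and $l'$, compare both with a probe $m$ for which $k,l,m$ and $k,l',m$ are independent triples. Fix one such utility $\bar u_k$ for each $k$, and define $\rho(k,l)>0$ by requiring that $(\bar u_k,\rho(k,l)\bar u_l)$ be matched.

For an independent triple, we have $\rho(k,l)=\rho(k,m)/\rho(l,m)$. Given a closed chain of independent pairs, choose one $m$ that forms an independent triple with each. The product of $\rho$ around the chain then telescopes to $1$. Consequently, $\rho(k,l)=w_l/w_k$ for some positive numbers $w_k$. With $u_k=w_k\bar u_k$, every independent pair is matched.

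\step{Step 2: A utility for each group.}
If $\pr_B$ is trivial, put $u_B=0$. Otherwise, write $v=v_B$, and let $t$ be interior to $v(S)$. Take $p,q$ with $v(p)<t<v(q)$. The linear functions vanishing at $q-p$ form a space of dimension at least two. Hence any two probes that are constant on $[p,q]$ are both independent of a third such probe. By Lemma \ref{fit} and (P2), there is one scale $\sigma(p,q)$ that fits $(k,u_k(p))$ at $t$ for all these probes $k$.

Any three points lie in a hyperplane. Hence $\sigma(p,q)=\sigma(p,q')=\sigma(p',q')$ whenever $v(p')<t<v(q')$. So the scale depends only on $t$. By (P1), these scales patch into a continuous, strictly increasing function $\varphi_B$ on the interior of $v(S)$. Extend it to any endpoints in $v(S)$ by taking limits in $[-\infty,\infty]$. Then $u_B=\varphi_B(v)$ is a continuous representation of $\pr_B$. If $B$ is a probe, it agrees with the utility of Step 1 up to a constant, which we take to be zero.

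\step{Step 3: Adding a probe along its own leaf.}
Let $k$ be a probe, let $H=\{u_k=a\}$, and let $t$ be interior to $v(H)$. Choose $p,q\in H$ with $v(p)<t<v(q)$, and a probe $l$ that is independent of $k$ and constant on $[p,q]$. By Lemma \ref{fit}, on the preimage of a small rectangle around $(a,t)$ we have
\[
u_k+u_B=\psi(v_{Bk})
\]
with $\psi$ strictly increasing. As in Lemma \ref{box}, $v_{Bk}$ is a continuous function of $(u_k,v)$ on this rectangle, so $\psi$ is continuous on an open interval.

Let $c$ be the value of $v_{Bk}$ on $H\cap\{v=t\}$. The last assertion of Lemma \ref{fit}, together with (C3), shows that $\psi$ fits $(l,u_l(p))$ at $c$ for the group $Bk$. So does $\varphi_{Bk}$, because $v_{Bk}(p)<c<v_{Bk}(q)$. By (P2),
\begin{equation}\label{near}
u_{Bk}-u_B-u_k\ \text{ is constant on the set where $(u_k,v)$ is near $(a,t)$.}
\end{equation}

On $H$ we have $v_{Bk}=\theta(v)$, where $\theta$ is an increasing homeomorphism between intervals. By \eqref{near}, $\varphi_{Bk}\circ\theta-\varphi_B$ is locally constant, hence constant, on the interior of $v(H)$. Taking limits at the endpoints gives
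\begin{equation}\label{leaf}
u_{Bk}=u_B+\mathrm{const}\ \text{ on $H$, whenever $v$ is nonconstant on $H$.}
\end{equation}
The constant is finite, and the identity includes the points with infinite values.

\step{Step 4: Each $u_B$ is an extended utility.}
Suppose that $u_B(x)=u_B(y)=\infty$ with $x\ne y$. The set $\{v<v(x)\}$ is nonempty and open. Choose $p,p'$ in it so that $p-x$, $p'-y$, and $x-y$ are linearly independent. Choose a probe $k$ with $\ell_k$ vanishing at the first two vectors but not at the third. Then $v$ is nonconstant on the leaves of $k$ through $x$ and through $y$. By \eqref{leaf}, $u_{Bk}(x)=u_{Bk}(y)=\infty$. Thus $B$ and $Bk$ are both indifferent between $x$ and $y$, whereas $k$ is not. This contradicts (C3). The value $-\infty$ is treated in the same way.

We may now define, for disjoint groups $B$ and $C$,
\[
\delta(B,C)=u_{BC}-u_B-u_C.
\]
This is a continuous real function outside a finite set, and the complement of a finite set in $S$ is connected. It remains to prove that $\delta(B,C)$ is constant.

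\step{Step 5: $\delta(B,k)$ is constant for every probe $k$.}
The function $\delta(B,k)$ is constant on each leaf $H=\{u_k=a\}$. This follows from \eqref{leaf} if $v$ is nonconstant on $H$, and from (C1) otherwise. So $\delta(B,k)=h_{B,k}(u_k)$. We show that $h_{B,k}$ is constant near every $a$.

\textbf{Case 1:} If $v$ is nonconstant on $H$, this follows from \eqref{near}, since the image of $(u_k,v)$ contains a neighborhood of $(a,t)$.

\textbf{Case 2:} If $v$ is constant on $H$, choose a probe $l$ independent of $k$. By the definition of $\delta$,
\[
\delta(B,k)-\delta(Bl,k)=\delta(B,l)-\delta(Bk,l).
\]
The left side is a function of $u_k$ and the right side is a function of $u_l$. These can be varied independently near each point, so both sides are locally constant, hence constant. By (C1), $v_{Bl}$ is nonconstant on $H$. Case 1 applies to $h_{Bl,k}$, which differs from $h_{B,k}$ by a constant.

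\step{Step 6 (the main step): $\delta=\delta(B,C)$ is constant.}
Take probes $k_1,\dots,k_d,l_1,\dots,l_d$ with distinct names outside $BC$, where $k_r$ and $l_r$ both rank alternatives by the $r$th coordinate. Let $O\subseteq S$ be an open ball on which $u_B,u_C,u_{BC}$ are finite. Put
\[
\mathcal F=\{u_B,\ u_B+u_{k_1},\dots,u_B+u_{k_d}\},\qquad
\mathcal G=\{u_C,\ u_C+u_{l_1},\dots,u_C+u_{l_d}\}.
\]
By Step 5, any $f\in\mathcal F$ and $g\in\mathcal G$ represent on $O$ the preferences of two disjoint groups, whose union is represented by $f+g+\delta$. By (C3), $\delta$ is a function of $(f,g)$ on $O$. In particular, for each rational $b$, we have $\delta=h_{f,g,b}(f)$ on $O\cap\{g=b\}$.

Suppose that $\delta$ is not constant on $O$. Choose $c$ strictly between two of its values so that none of the countably many sets $h_{f,g,b}^{-1}(c)$ contains a nondegenerate interval. The set $O\cap\{\delta=c\}$ disconnects $O$. By (F2) and (F3), it contains a Cantor manifold $\Gamma$ of dimension at least $d-1\ge2$.

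The functions in $\mathcal G$ together determine all the coordinates, so some $g\in\mathcal G$ is nonconstant on $\Gamma$. Choose a rational $b$ strictly between two of its values on $\Gamma$. The compact set $\Gamma\cap\{g=b\}$ disconnects $\Gamma$, so it has dimension at least one. By (F3), it contains a connected set $\Lambda$ with more than one point. For every $f\in\mathcal F$, the connected set $f(\Lambda)$ lies in $h_{f,g,b}^{-1}(c)$, and so is a point. But the functions in $\mathcal F$ also determine all the coordinates. This is a contradiction. Hence $\delta$ is locally constant, and so constant.

\step{Completing the proof.}
Let $U_{i,R}$ be the extended utility of the group $\{(i,R)\}$. By Step 6 and induction, $u_B$ differs from \eqref{sum} by a constant outside a finite set, and hence wherever the terms are finite. Subtracting this constant from $u_B$ gives the representation.

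Let $(U'_{i,R})$ be another representation. It is finite on probes, which have no best or worst point, and it matches every independent pair. By the uniqueness of matched pairs, after adding constants and dividing by one positive number, we have $U'_k=u_k$ for all probes. For nontrivial $R$, write $U'_{i,R}$ as a function of $v_{\{(i,R)\}}$. At each interior level, this function fits the same probes as $\varphi_{\{(i,R)\}}$. By (P2) and continuity, $U'_{i,R}$ and $U_{i,R}$ differ by a constant. For trivial $R$, both are constants. \qed

\subsection{Proof of Proposition \ref{hyp}}
(a) By \eqref{strict} and induction, $s+z\succ_As$ for all coalitions $A$ and all $z\in K$. Fix $\nu\in K$. For any $s,s'$, the vector $s+\tau\nu-s'$ lies in $K$ for large $\tau$, and in $-K$ for very negative $\tau$. Hence every line parallel to $\nu$ meets every leaf of $A$ exactly once. Let $\pi:\R^d\to\R^{d-1}$ be a linear projection along $\nu$. Then $(v_A,\pi)$ is a continuous bijection onto $v_A(S)\times\R^{d-1}$, and it is a homeomorphism by invariance of domain. So $\pr_A$ is regular. On $\R^d_{++}$, take logarithms of the coordinates and let $K$ be the positive orthant.

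(b) The $n\times d$ matrices of rank at most two form a finite union of manifolds of dimension at most $2(n+d-2)$. If the perturbed gradients have rank at most two at some $s$, then the matrix with rows $p_i$ equals $M-Dv(s)$ for such a matrix $M$. These exceptional matrices lie in finitely many $C^1$ images of manifolds of dimension at most $d+2(n+d-2)$. This is less than $nd$, since $(n-2)(d-2)>d$. They therefore form a null set. Outside it, the inverse function theorem gives richness. \qed

\subsection{Proof of Theorem \ref{monotone}}
Real-valued sums are consistent. Conversely, assume consistency, and normalize all utilities to vanish at a fixed point. Choose pairwise disjoint three-person groups $T_1,T_2,\dots$, each holding the three independent preferences. By Proposition \ref{hyp}(a), Theorem \ref{single} applies to any profile that contains one of them. Apply it to their union, and fix a representation $u^*$.

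Given a group $B$, choose $m$ with $T_m$ disjoint from $B$. The profile $BT_m$ has exactly one representation that agrees with $u^*$ on $T_m$. Its restriction to $B$ does not depend on $m$. Indeed, if $m'$ is another choice, a representation of $BT_mT_{m'}$ can be scaled to agree with $u^*$ on $T_mT_{m'}$, and it then restricts to both. Restricting from $BT_m$ to $\{(i,R)\}\cup T_m$ shows that the utility given to a member $(i,R)$ depends only on $(i,R)$. Call it $U_{i,R}$. This proves \eqref{sum}.

Any other representation is a single positive multiple of $u^*$ on the union of the $T_m$. By uniqueness on each profile $\{(i,R)\}\cup T_m$, it is the same multiple of every $U_{i,R}$. \qed

\subsection{Proof of Corollaries \ref{linear}, \ref{lottery}, and \ref{market}}
In each case, the stated representation implies consistency. We prove the converses.

For Corollary \ref{linear}, the rule is regular and rich, so Theorem \ref{single} gives utilities $u_i=\varphi_i(\ell_i)$. If $\ell_i\ne0$, choose $k$ with $\ell_k$ linearly independent of $\ell_i$. By (C1) and (C3), the linear preference $\pr_{ik}$ is represented by $\alpha\ell_i+\beta\ell_k$ with $\alpha,\beta>0$. So $\varphi_i(a)+\varphi_k(b)$ is constant along the lines $\alpha a+\beta b=\mathrm{const}$. By Lemma \ref{affine}, $\varphi_i$ is locally affine, hence affine, and we let $w_i$ be its slope. If $\ell_i=0$, any weight will do. Corollary \ref{lottery} follows from Theorem \ref{full} by the same argument.

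For Corollary \ref{market}, apply Proposition \ref{hyp}(a) with $K=\{\theta: r_\omega\cdot\theta>0\text{ for all }\omega\}$. The rank assumption gives richness. Theorem \ref{single} yields utilities $\varphi_\omega(r_\omega\cdot\theta)$, unique up to equivalence. Take any $P$ with full support, and put $u(\omega,\cdot)=\varphi_\omega/P(\omega)$.

Each $\varphi_\omega$ is defined on all of $\R$, so the sums $\sum_{\omega\in E}\varphi_\omega(x_\omega)$ give a consistent extension to $\R^\Omega$. Any other such extension is additive, by Theorem \ref{single} and Proposition \ref{hyp}(a) on $\R^\Omega$. Its utilities also represent the preferences over portfolios, so they are equivalent to $(\varphi_\omega)$. The two extensions therefore coincide. \qed

\end{document}
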